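\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Ap}{\mathcal A_{\rm pol}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[A fermionic formula for Macdonald polynomials]
{A fermionic formula for Macdonald polynomials arising from strings of rational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kirillov--Reshetikhin (KR) fermionic formula to the Macdonald polynomials of every reduced root system, with arbitrary parameters. The strings of the KR formula are replaced by strings that carry a positive root and a rational slope, and the weight of a string does not depend on its slope. For the self-dual family we also obtain explicit formulas for the $SL_2(\Z)$-translates of the Macdonald operators of positive slope, and a two-parameter deformation of the fermionic formula for any tensor product of KR modules. As an application, limits of these operators satisfy the quantum $Q$-system. This extends a theorem of Di Francesco and Kedem from the classical types to $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$.
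\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra with root system $R$. The Kirillov--Reshetikhin (KR) modules $W^{(i)}_b$ are indexed by a node $i$ and an integer $b\ge1$. They are studied through their crystals and through the graded characters of their tensor products. Jang \cite{J} realized the crystals at the minuscule nodes of types $E_6$ and $E_7$ by Lusztig data, and asked for an approach that is uniform and goes beyond those nodes. Further models at the special nodes were given recently in \cite{JS,Ok}.

For graded characters, a description uniform in the type and the node is provided by the \emph{fermionic formula} \cite{KR,HKOTY,HKOTT}. It is a sum over configurations of strings. A string has a colour $i$ and a length $b$, and in simply-laced type two strings interact through $\min(b,b')(\alpha_i,\alpha_j)$. If all the tensor factors have $b=1$, then this graded character is a Macdonald polynomial at $t=0$ \cite{Ion,LNSSS}. It is natural to ask whether the Macdonald polynomial itself has a fermionic formula.

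The main result of this paper is such a formula. To state it, let $R$ be reduced and irreducible, with short roots of squared length $2$. There are two families of Macdonald polynomials $P_\lambda$ for $R$. They are attached to the pairs $(R,R')$, $R'=\{\alpha'\mid\alpha\in R\}$, where either $\alpha'=\alpha$ for all $\alpha$ or $\alpha'=\alpha^\vee$ for all $\alpha$. The parameters are $q_\alpha=q^{(\alpha,\alpha')/2}$ and $t_\alpha$, where $t_\alpha$ depends only on the length of $\alpha$. For $\gamma=\sum_i\gamma_i\alpha_i'$, put $t^\gamma=\prod_it_{\alpha_i}^{\gamma_i}$. Define $g_{\alpha,n}$ by
\begin{equation}\label{eq:g}
g_\alpha(z)=\sum_{n\ge0}g_{\alpha,n}z^n
=\frac{(z;q_\alpha)_\infty\,(q_\alpha z;q_\alpha)_\infty}
{(t_\alpha z;q_\alpha)_\infty\,(q_\alpha t_\alpha^{-1}z;q_\alpha)_\infty}.
\end{equation}
A \emph{string} is a triple $c=(\alpha,a,b)$ consisting of a positive root $\alpha$ and coprime positive integers $a,b$. We put $\beta_c=b\alpha$, and define the \emph{slope} $s_c$ by $a\alpha'=s_c\beta_c$. A \emph{configuration} is a finitely supported family $\mathbf n=(n_c)$ of non-negative integers. Its energy is
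\[
\mathsf E(\mathbf n)=\frac12\sum_{c,d}\min(s_c,s_d)\,(\beta_c,\beta_d)\,n_cn_d .
\]

\begin{thm}\label{thm:main}
For each pair $(R,R')$ and each dominant weight $\lambda$, we have
\begin{multline*}
P_\lambda=e^\lambda\prod_{\alpha>0}
\frac{(q_\alpha e^{-\alpha};q_\alpha)_\infty}{(q_\alpha t_\alpha^{-1}e^{-\alpha};q_\alpha)_\infty}\\
\times\sum_{\mathbf n}q^{\mathsf E(\mathbf n)}
\prod_{c=(\alpha,a,b)}g_{\alpha,n_c}
\Bigl(q^{-a(\lambda,\alpha')}\,t^{-a\alpha'}\,e^{-b\alpha}\Bigr)^{n_c}.
\end{multline*}
\end{thm}

The coefficient of each $e^{-\beta}$ in the sum is a finite combination of products of geometric series, which converge when the $|t_\alpha|$ are large (Lemma \ref{lem:periodic}). If $\alpha'=\alpha$ and $t_\alpha\to\infty$, then only the strings $(\alpha_i,1,b)$ survive, and they are the KR strings.

We outline the proof. The sum is the symbol of an ordered product in a quantum torus, with one factor for each positive rational slope. We first prove that the Harish-Chandra series of the Macdonald operators admits such a factorization, with unknown factors that are periodic under $s\mapsto s+1$ (Proposition \ref{prop:factor}). Duality and the inversion of the parameters then give the symmetries $s\mapsto1/s$ and $s\mapsto-s$. The Euclidean algorithm reduces every factor to the one of slope $0$, which we compute.

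For $\alpha'=\alpha$, a symmetric Laurent polynomial can be inserted at any slope of the product. This produces the $SL_2(\Z)$-translates of the Macdonald operators (Theorem \ref{thm:slope}), and a $(q,t)$-deformation of the fermionic formula for an arbitrary tensor product of KR modules (Corollary \ref{cor:deform}). In the limit $t\to\infty$ the translates satisfy the quantum $Q$-system and generate the fermionic sums (Theorem \ref{thm:Q}). Di Francesco and Kedem proved this for type $A$ in \cite{DK2} and for the other classical types in \cite{DK3}. To our knowledge the exceptional types were open.

Let us indicate the closest earlier work. Ram and Yip \cite{RY} gave a uniform formula for $P_\lambda$ as a sum over alcove walks, whose length grows with $\lambda$. In Theorem \ref{thm:main} the configurations do not depend on $\lambda$. In type $A$, a different explicit series is known \cite{NS,BFS}. In simply-laced type, the limit $t\to\infty$ of our formula is known from quiver varieties \cite{Hua,Hau,Moz}. The use of a Gaussian operator to obtain fermionic recursions appears for the $q$-Toda chain in \cite{FFJMM}; see also \cite{LNS}. Ordered products over rational slopes are familiar from the elliptic Hall algebra \cite{BS,Neg} and, in rank one, from quantum scattering diagrams \cite{Bou}.

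Our results concern characters and difference operators, and we do not construct crystals. The non-reduced case is not treated. Sections \ref{sec:slope} and \ref{sec:KR} assume $\alpha'=\alpha$, so they do not cover the $Q$-systems of the untwisted non-simply-laced types.

Section \ref{sec:prelim} collects the facts on Macdonald operators that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:factor}. Section \ref{sec:slope} deals with operators of rational slope, and Section \ref{sec:KR} with the KR limit.

\section{Preliminaries}\label{sec:prelim}

\subsection{The quantum torus}
Let $P,Q$ (resp.\ $P',Q'$) be the weight and root lattices of $R$ (resp.\ $R'$). Let $Q_+$ be the monoid generated by the simple roots, $W$ the Weyl group, and $m_\mu$ the orbit sum of a weight $\mu$. Our normalization gives $Q\subset Q'$. The \emph{dual pair} is $(R',R)$, with $t_{\alpha'}=t_\alpha$. When $\alpha'=\alpha^\vee$, the dual pair is normalized by rescaling the form. This multiplies all its slopes by one constant and changes nothing else.

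We treat $q$ and the $t_\alpha$ as indeterminates, and let $K$ be an algebraic closure of the field they generate over $\Q$. For $\mu\in P'$, put $t^\mu=\prod_{\alpha>0}t_\alpha^{(\mu,\alpha'^\vee)/2}$, which extends the earlier notation. We regard $(z;q)_\infty$ as a power series in $z$ over $\Q(q)$. Thus $(z;q^{-1})_\infty=(qz;q)_\infty^{-1}$.

Let $\T$ be the torus with characters $Y^\mu$ $(\mu\in P')$. For $\lambda\in P$, let $Y_\lambda\in\T$ be given by $Y_\lambda^\mu=q^{(\lambda,\mu)}t^\mu$. The points $Y_\lambda$ with $\lambda$ dominant are Zariski dense. A function $c$ on $\T$ acts by $c(Y)e^\lambda=c(Y_\lambda)e^\lambda$. Write
\[
x^\beta=e^{-\beta},\qquad y^\mu=Y^{-\mu},\qquad Z^{\beta,\mu}=q^{(\beta,\mu)/2}e^\beta Y^\mu .
\]
Then $c(Y)x^\beta=x^\beta c(q^{-\beta}Y)$, where $(q^{-\beta}Y)^\mu=q^{-(\beta,\mu)}Y^\mu$, and
\begin{equation}\label{eq:torus}
Z^{\beta,\mu}Z^{\gamma,\nu}=q^{((\mu,\gamma)-(\beta,\nu))/2}Z^{\beta+\gamma,\mu+\nu}.
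\end{equation}

Let $\A$ be the algebra of series $\sum_{\beta\in Q_+}x^\beta c_\beta(Y)$, where the $c_\beta$ are rational functions on $\T$. Let $\Ap$ be the subalgebra in which all the $c_\beta$ are Laurent polynomials. We always write $x$ to the left of $Y$, and the resulting commutative series is called the \emph{symbol}. The expansions at $y=0$ and at $y=\infty$ refer to the variables $y^{\alpha_i'}$ and to their inverses.

The algebra $\A$ has two automorphisms that we need. The first is
\[
\theta\bigl(x^\beta c(Y)\bigr)=x^\beta\sigma_\beta\,c(Y),\qquad
\sigma_\beta=q^{(\beta,\beta)/2}y^\beta .
\]
It preserves $\Ap$ and sends $Z^{\beta,\mu}$ to $Z^{\beta,\mu+\beta}$. The second is the \emph{bar} map, which fixes $x^\beta$ and inverts $Y^\mu$ and all powers of $q$ and $t_\alpha$. It sends $Z^{\beta,\mu}$ to $Z^{\beta,-\mu}$.

For a linear form $\xi$ on $P'\otimes\mathbb R$, let $\deg_\xi$ of a Laurent polynomial be the maximum of $\xi$ on its exponents, and extend this additively to fractions. We call a rational function $c$ \emph{bounded} if $\deg_\xi c\le0$ for all $\xi$. The bounded functions form a ring. A fraction of Laurent polynomials is bounded if and only if the Newton polytope of its numerator lies in that of its denominator.

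\subsection{Macdonald operators}
The polynomial $P_\lambda=m_\lambda+(\text{lower terms})$ is defined by orthogonality for the weight $\prod_{\alpha\in R}(e^\alpha;q_\alpha)_\infty/(t_\alpha e^\alpha;q_\alpha)_\infty$. We use the following standard facts; see \cite[Chapters 4 and 5]{Mac} and \cite{LS}.

\begin{itemize}
\item[(M1)] To the $W$-invariant Laurent polynomials $f$ on $\T$ there correspond commuting difference operators $D_f$ with $D_fP_\lambda=f(Y_\lambda)P_\lambda$. Expanding their coefficients gives $D_f=\sum_{\beta\in Q_+}x^\beta d_{f,\beta}(Y)\in\Ap$ with $d_{f,0}=f$. If $f=m_\mu$, then the exponents of $d_{f,\beta}$ lie in $\mu+Q'$ and in the convex hull of $W\mu$.
\item[(M2)] $P_\lambda$ is unchanged when $q$ and all the $t_\alpha$ are inverted.
\end{itemize}

For a series $\Psi=\sum_\beta x^\beta\psi_\beta(Y)\in\A$ with $\psi_0=1$, the equation $D_f\Psi=\Psi f$ reads
\begin{equation}\label{eq:rec}
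\partial_\beta f\cdot\psi_\beta=\sum_{0\le\gamma<\beta}d_{f,\beta-\gamma}(q^{-\gamma}Y)\,\psi_\gamma,
\qquad \partial_\beta f:=f(Y)-f(q^{-\beta}Y).
\end{equation}
For $f=m_\mu$ with $\mu\ne0$, it has a unique solution. Since the $D_f$ commute, this solution satisfies \eqref{eq:rec} for all $f$. It is the \emph{Harish-Chandra series}.

\begin{lem}\label{lem:res}
Let $\beta\in Q_+\setminus\{0\}$, and let $H\subset\T$ be a prime divisor on which all the $\partial_\beta f$ vanish. Then $\beta=n\alpha$ for a positive root $\alpha$, and $q_\alpha^ny^{\alpha'}=1$ on $H$. In particular $\sigma_\beta=1$ on $H$. Moreover, some $\partial_\beta f$ vanishes to order exactly one along $H$.
\end{lem}
\begin{proof}
There is $w\in W$ with $q^{-\beta}Y=wY$ on $H$. Since $\beta\neq0$ and $H$ has codimension one, $w$ is a reflection $s_\alpha$. Evaluating the characters orthogonal to $\alpha$ gives $\beta=n\alpha$. The equation $q^{-\beta}Y=s_\alpha Y$ now says that $(q_\alpha^ny^{\alpha'})^{(\mu,\alpha'^\vee)}=1$ for all $\mu\in P'$. So it defines the reduced divisor $q_\alpha^ny^{\alpha'}=1$. The monomial $\sigma_{n\alpha}$ is a power of $q_\alpha^ny^{\alpha'}$.

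A general point of $H$ has trivial stabilizer, so $\T\to\T/W$ is \'etale there. Near this point, the equations $\partial_\beta f=0$ therefore define the same scheme as $q^{-\beta}Y=s_\alpha Y$. This scheme is reduced, which proves the last claim.
\end{proof}

\begin{lem}\label{lem:psi}
Each $\psi_\beta$ is a bounded rational function of the $y^{\alpha_i'}$. It is regular at $y=0$ and at $y=\infty$, and it has at most a simple pole along each prime divisor of $\T$. It is also regular at every $Y_\lambda$, and
\[
\Psi e^\lambda=P_\lambda\quad(\lambda\text{ dominant}),\qquad \overline\Psi=\Psi .
\]
\end{lem}
\begin{proof}
Choose a dominant $\mu\in Q'$ such that $(w\mu,\gamma)\ne0$ for all $w\in W$ and $0<\gamma\le\beta$, and put $f=m_\mu$. Each $Y^{w\mu}$ occurs in $\partial_\gamma f$ with non-zero coefficient. By (M1), the quotients $d_{f,\gamma-\gamma'}(q^{-\gamma'}Y)/\partial_\gamma f$ are bounded functions of the $y^{\alpha_i'}$. Dividing numerator and denominator by $Y^\mu$, or by $Y^{w_0\mu}$, shows that they are regular at $0$ and at $\infty$. By \eqref{eq:rec}, the same holds for $\psi_\beta$.

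For a given divisor $H$, at most one element of $Q_+\setminus\{0\}$ satisfies the hypothesis of Lemma \ref{lem:res}. At every other step of \eqref{eq:rec}, we can choose $f$ so that we divide by a unit along $H$. At the exceptional step, we can divide by a function with a simple zero. So the pole is at most simple.

If $q^{-\gamma}Y_\lambda=wY_\lambda$, then comparing the powers of the $t_\alpha$ gives $w=1$, and so $\gamma=0$. Hence \eqref{eq:rec} has a unique solution at $Y_\lambda$, and $\psi_\beta$ is regular there. By (M1), $\Psi e^\lambda=P_\lambda$. The last equality follows from (M2) and Zariski density.
\end{proof}

\subsection{Duality}
Put
\[
N(x)=\prod_{\alpha>0}\frac{(q_\alpha t_\alpha^{-1}x^\alpha;q_\alpha)_\infty}{(q_\alpha x^\alpha;q_\alpha)_\infty}.
\]
From \eqref{eq:g} we get
\begin{equation}\label{eq:M}
M(x):=\prod_{\alpha>0}g_\alpha(x^\alpha)=\overline N/N,\qquad \overline{g_\alpha}=g_\alpha^{-1}.
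\end{equation}
Let $\Psi(x,y)$ be the expansion of the symbol of $\Psi$ at $y=0$. Let $N'$ and $\Psi'$ be the corresponding series for the dual pair. We use the following duality theorem for Harish-Chandra series; see \cite{vM,St1} for $\alpha'=\alpha$, and \cite{St2} for both families.
\begin{itemize}
\item[(M3)] $N(x)\Psi(x,y)=N'(y)\Psi'(y,x)$ as power series in $x$ and $y$.
\end{itemize}
In particular, $N(x)\Psi(x,0)=1$.

\section{Factorization along rational slopes}\label{sec:factor}

\subsection{Walls}

\begin{df}
A \emph{wall of slope} $s\in\Q$ is a series $F=\sum_{\beta\in Q_+}F_\beta x^\beta$ over $K$ such that $F_0=1$, and $F_\beta=0$ unless $s\beta\in Q'$. We put
\[
F[s]=\sum_\beta F_\beta Z^{-\beta,-s\beta}.
\]
\end{df}

By \eqref{eq:torus}, the map $F\mapsto F[s]$ is multiplicative. Let $(F_s)_{s>0}$ be a family of walls, with coefficients $F_{s,\beta}$. For an interval $I$, let $S_I$ be the product of the $F_s[s]$ over $s\in I$, with the slopes increasing from left to right. Put $S=S_{(0,\infty)}$. Moving every $x$ to the left, we find that the symbol of $S$ is
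\begin{equation}\label{eq:symbol}
\sum_{k\ge0}\ \sum_{s_1>\dots>s_k>0}\ \sum_{\beta_1,\dots,\beta_k\ne0}
q^{\frac12\sum_{i,j}\min(s_i,s_j)(\beta_i,\beta_j)}
\prod_{j=1}^kF_{s_j,\beta_j}\,x^{\beta_j}y^{s_j\beta_j}.
\end{equation}
Each monomial in $x$ and $y$ arises in finitely many ways.

\begin{lem}\label{lem:unique}
The family $(F_s)_{s>0}$ is determined by $S$.
\end{lem}
\begin{proof}
The coefficient of $x^\beta y^{s\beta}$ in \eqref{eq:symbol} is $q^{s(\beta,\beta)/2}F_{s,\beta}$ plus terms with $k\ge2$. These terms involve only the $F_{s',\beta'}$ with $\beta'<\beta$. So the claim follows by induction on $\beta$.
\end{proof}

We call the family \emph{periodic} if $F_{s+1}=F_s$ for all $s$. This makes sense because $Q\subset Q'$. A periodic family extends periodically to all $s\in\Q$.

\begin{lem}\label{lem:periodic}
Let $(F_s)$ be periodic, and write $S=\sum_\beta x^\beta\varphi_\beta(y)$. For $\beta\ne0$, $\varphi_\beta$ is a finite linear combination of the functions
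\begin{equation}\label{eq:term}
\frac{y^{u_1\gamma_1+\dots+u_k\gamma_k}}{(1-\sigma_{\gamma_1})\cdots(1-\sigma_{\gamma_k})},
\qquad 0<\gamma_1<\dots<\gamma_k=\beta,\quad 0<u_j\le1 .
\end{equation}
In particular, it is bounded and has at most simple poles. Moreover, $S_{(0,1]}\in\Ap$ and
\begin{equation}\label{eq:fixed}
S=S_{(0,1]}\,\theta(S).
\end{equation}
\end{lem}
\begin{proof}
In \eqref{eq:symbol}, put $\gamma_j=\beta_1+\dots+\beta_j$ and $u_j=s_j-s_{j+1}$, where $s_{k+1}=0$. Then
\[
\sum_{i,j}\min(s_i,s_j)(\beta_i,\beta_j)=\sum_ju_j(\gamma_j,\gamma_j),\qquad
\sum_js_j\beta_j=\sum_ju_j\gamma_j .
\]
By periodicity, increasing $u_j$ by $1$ multiplies the term by $\sigma_{\gamma_j}$. For fixed $\beta$, the conditions $s_j\beta_j\in Q'$ bound the denominators of the $s_j$. So only finitely many terms have all $u_j\le1$. This proves the first claim, and also that $S_{(0,1]}\in\Ap$.

The exponent of the numerator of \eqref{eq:term} lies in the Minkowski sum of the segments $[0,\gamma_j]$, so \eqref{eq:term} is bounded. Each $1-\sigma_\gamma$ is square-free. If $\gamma_0$ is primitive, then $\sigma_{n\gamma_0}=1$ forces $y^{\gamma_0}$ to be $q^{-n(\gamma_0,\gamma_0)/2}$ times a root of unity. Hence the polynomials $1-\sigma_\gamma$ for distinct $\gamma$ are coprime, and the poles are simple. Finally, $\theta(F[s])=F[s+1]$, which gives \eqref{eq:fixed}.
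\end{proof}

\subsection{Existence of the factorization}

\begin{prop}\label{prop:factor}
There is a periodic family of walls such that $S=N\Psi$.
\end{prop}
\begin{proof}
Put $U=N\Psi$ and $\widetilde D_f=ND_fN^{-1}\in\Ap$. Then $\widetilde D_fU=Uf$, and the $x^0$-coefficient of $\widetilde D_f$ is $f$. We choose the $F_{s,\beta}$ by induction on the height of $\beta$. Let $h\ge1$, and suppose that we have a periodic family such that
\[
S-U\equiv\sum_{\hgt\beta=h}x^\beta\delta_\beta ,
\]
where $\equiv$ denotes equality modulo terms of height greater than $h$. By Lemmas \ref{lem:psi} and \ref{lem:periodic}, each $\delta_\beta$ is a bounded function of the $y^{\alpha'_i}$ with at most simple poles. It is regular at $y=0$, and it vanishes there by (M3).

We first locate the poles of $\delta_\beta$. Consider
\[
C_f=S_{(0,1]}\,\theta(\widetilde D_f)-\widetilde D_f\,S_{(0,1]}\in\Ap
\]
and
\[
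B_f=\widetilde D_fS-Sf=\widetilde D_f(S-U)-(S-U)f
\equiv-\sum_{\hgt\beta=h}x^\beta\,\delta_\beta\,\partial_\beta f .
\]
By \eqref{eq:fixed} and $\theta(f)=f$, we have
\[
C_f\,\theta(S)=S_{(0,1]}\,\theta(Sf+B_f)-(Sf+B_f)=S_{(0,1]}\,\theta(B_f)-B_f .
\]
Both $\theta(S)$ and $S_{(0,1]}$ have $x^0$-coefficient $1$. It follows that
\[
C_f\equiv\sum_{\hgt\beta=h}x^\beta\,(1-\sigma_\beta)\,\delta_\beta\,\partial_\beta f .
\]
Thus $(1-\sigma_\beta)\delta_\beta\,\partial_\beta f$ is a Laurent polynomial for every $f$. By Lemma \ref{lem:res}, all the poles of $\delta_\beta$ lie in $\{\sigma_\beta=1\}$. They are simple, so $(1-\sigma_\beta)\delta_\beta$ is a Laurent polynomial.

Since $\delta_\beta$ is bounded, the $y$-exponents of this Laurent polynomial lie on the segment $[0,\beta]$. They also lie in $Q'$, and the exponent $0$ does not occur because $\delta_\beta$ vanishes at $y=0$. Hence
\[
\delta_\beta=\sum_{0<s\le1,\ s\beta\in Q'}c_s\,\frac{q^{s(\beta,\beta)/2}\,y^{s\beta}}{1-\sigma_\beta}
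\qquad(c_s\in K).
\]
Now subtract $c_s$ from $F_{s+n,\beta}$ for all $n\ge0$. The family remains periodic. By \eqref{eq:symbol}, this subtracts $\delta_\beta$ from $\varphi_\beta$ and changes no other coefficient of height at most $h$. Doing so for every $\beta$ of height $h$ completes the inductive step.
\end{proof}

\subsection{Symmetries of the walls}
From now on, $(F_s)_{s\in\Q}$ is the family in Proposition \ref{prop:factor}. Let $(F'_s)$ be the family for the dual pair, with slopes measured before the form is rescaled.

\begin{prop}\label{prop:sym}
For $s>0$, we have
\begin{enumerate}
\item $F_{s,\beta}=F'_{1/s,\,s\beta}$ whenever $s\beta\in Q'$;
\item $F_0=M$ and $F_s=\overline{F_{-s}}{}^{\,-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $s_is_j\min(1/s_i,1/s_j)=\min(s_i,s_j)$, exchanging $x$ and $y$ in \eqref{eq:symbol} amounts to the substitution $(s,\beta)\mapsto(1/s,s\beta)$. So (1) follows from (M3) and Lemma \ref{lem:unique}.

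(2) Iterating \eqref{eq:fixed} gives $\theta^{-k}(S)=S_{(-k,0]}\,S$. The coefficients $\varphi_\beta$ of $S=N\Psi$ are regular at $y=\infty$, so we may expand this identity there. For $\beta\ne0$, the coefficient $\sigma_\beta^{-k}\varphi_\beta$ on the left tends to $0$ as $k\to\infty$. Hence $1=S_{(-\infty,0)}F_0S$, that is,
\[
\Psi=N^{-1}F_0^{-1}S_{(-\infty,0)}^{-1}\qquad\text{at }y=\infty .
\]
We apply the bar map. It fixes $\Psi$, exchanges the two expansions, and sends $F[-s]$ to $\overline F[s]$. We obtain
\[
N^{-1}S=\Psi=\overline N{}^{-1}\,\overline{F_0}{}^{\,-1}\prod_{s>0}\overline{F_{-s}}{}^{\,-1}[s]
\qquad\text{at }y=0,
\]
with the slopes increasing from left to right. Setting $y=0$ gives $\overline N\,\overline{F_0}=N$. So $F_0=M$ by \eqref{eq:M}. The second equality now follows from Lemma \ref{lem:unique}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $s\in\Q$ and a root $\alpha$, let $a_\alpha$ and $b_\alpha>0$ be the coprime integers with $a_\alpha\alpha'=sb_\alpha\alpha$. They depend only on $s$ and on the length of $\alpha$. We claim that
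\begin{equation}\label{eq:walls}
F_s=\prod_{\alpha>0}g_\alpha(x^{b_\alpha\alpha}).
\end{equation}

We prove this for all pairs $(R,R')$ at once, by induction on the product $b_{\rm short}b_{\rm long}$. If there is only one root length, then each root is regarded as both short and long. If the product is $1$, then $s\in\Z$, and \eqref{eq:walls} follows from $F_0=M$.

Now suppose that $s\notin\Z$. The $b_\alpha$ are unchanged by $s\mapsto s+1$ and by $s\mapsto-s$. By periodicity, Proposition \ref{prop:sym}(2) and \eqref{eq:M}, we may therefore assume that $0<s\le\frac12$. We have $\alpha=\alpha'$ for short roots, and $\alpha=r\alpha'$ with $r\le3$ for long roots. Hence
\[
a_{\rm short}\,a_{\rm long}=rs^2\,b_{\rm short}\,b_{\rm long}<b_{\rm short}\,b_{\rm long}.
\]
For the dual wall $F'_{1/s}$, the roles of $a_\alpha$ and $b_\alpha$ are exchanged. By induction, it equals $\prod_{\alpha>0}g_\alpha(y^{a_\alpha\alpha'})$. Proposition \ref{prop:sym}(1) turns this into \eqref{eq:walls}.

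Substituting \eqref{eq:walls} into \eqref{eq:symbol}, we obtain
\begin{equation}\label{eq:HC}
N(x)\Psi(x,y)=\sum_{\mathbf n}q^{\mathsf E(\mathbf n)}
\prod_{c=(\alpha,a,b)}g_{\alpha,n_c}\bigl(x^{b\alpha}y^{a\alpha'}\bigr)^{n_c}.
\end{equation}
At $Y_\lambda$, each ratio $\sigma_\gamma$ in Lemma \ref{lem:periodic} is a power of $q$ times $t^{-\gamma}$. So we may evaluate \eqref{eq:HC} there, and $\Psi e^\lambda=P_\lambda$ gives the theorem. \qed

\begin{ex}
Let $R$ be simply laced, and write $g_1=g_{\alpha,1}=(t-q)(1-t^{-1})/(1-q)$.

(1) In type $A_1$, the monomial $x^3y^2$ arises from the single string $(a,b)=(2,3)$ and from the pair $(1,1),(1,2)$. Its coefficient in \eqref{eq:HC} is $q^6g_1+q^5g_1^2$. For $t=q^{-1}$ this equals $q^3(1-q^2)$. It agrees with the closed form
\[
N\Psi=1+\frac{(1-q^2)xy}{(1-qx)(1-qy)}
\]
which holds for that value of $t$.

(2) In type $A_2$, put $y_i=y^{\alpha_i}$. The coefficient of $x^{\alpha_1+\alpha_2}$ in \eqref{eq:HC} is
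\[
\frac{qy_1y_2}{1-qy_1y_2}
\left(g_1+g_1^2\Bigl(1+\frac{qy_1}{1-qy_1}+\frac{qy_2}{1-qy_2}\Bigr)\right).
\]
At $y_1=y_2=t^{-1}$ it equals $v+v^2$, where $v=q(1-t^{-1})/(1-q)$. This is the corresponding coefficient of $N$, as $P_0=1$ requires.
\end{ex}

\section{Macdonald operators of rational slope}\label{sec:slope}

In the rest of the paper we assume $\alpha'=\alpha$. Write $s=a/b$ in lowest terms, and allow $\infty=1/0$. For $f=\sum_mf_me^m$, put $f\langle s\rangle=\sum_mf_mZ^{bm,am}$. By \eqref{eq:walls}, the factor of $S$ of slope $s$ is $M\langle s\rangle$.

We work in the algebra of series in the $Z^{\beta,\mu}$ $(\beta,\mu\in P)$ whose support lies in finitely many translates of $-(Q_+\times Q_+)$. It has the endomorphisms
\[
\theta(Z^{\beta,\mu})=Z^{\beta,\mu+\beta},\qquad\eta(Z^{\beta,\mu})=Z^{\beta+\mu,\mu}.
\]
The first is conjugation by the operator $\Gamma$ given by $\Gamma e^\lambda=q^{(\lambda,\lambda)/2}t^\lambda e^\lambda$. The second is invertible on difference operators with finitely many shifts.

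Let $\SH$ be the spherical double affine Hecke algebra. It is an algebra of $W$-invariant difference operators which preserves $K[P]^W$ and contains the $D_f$. We embed it in the above algebra by expanding the coefficients in $x$. Cherednik's projective action of $SL_2(\Z)$ is generated by the following two automorphisms \cite[Sections 3.2 and 3.3]{Ch}.
\begin{itemize}
\item[(M4)] The algebra $\SH$ is stable under $\eta^{\pm1}$. It is also stable under conjugation by the operator $\nabla$ on $K[P]^W$ defined by $\nabla P_\lambda=q^{(\lambda,\lambda)/2}t^\lambda P_\lambda$.
\end{itemize}

For $f\in K[P]^W$ and $s\in\Q_{>0}\cup\{\infty\}$, define
\[
A_s(f)=N^{-1}S_{(0,s)}\;f\langle s\rangle\;S_{(0,s)}^{-1}N .
\]

\begin{thm}\label{thm:slope}
Each $A_s(f)$ belongs to $\SH$, and
\[
A_\infty(f)=D_f,\qquad
A_{s/(1+s)}(f)=\eta\bigl(A_s(f)\bigr),\qquad
A_{s+1}(f)=\nabla A_s(f)\nabla^{-1}.
\]
\end{thm}
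\begin{proof}
The first equality is $D_f\Psi=\Psi f$. The map $\eta$ fixes $N$ and sends $f\langle s\rangle$ to $f\langle s/(1+s)\rangle$. Since all the factors of $S$ come from the same series $M$, it sends $S_{(0,s)}$ to $S_{(0,s/(1+s))}$. This gives the second equality.

Put $\nabla'=N^{-1}S_{(0,1]}\Gamma N$. For finite $s$, we have $S_{(0,1]}\theta(S_{(0,s)})=S_{(0,s+1)}$, and so $\nabla'A_s(f)\nabla'^{-1}=A_{s+1}(f)$. By \eqref{eq:fixed}, $\nabla'\Psi=\Psi\Gamma$. Hence $\nabla'$ restricts to $\nabla$ on $K[P]^W$.

Suppose that $A_s(f)\in\SH$. By (M4), $A_{s+1}(f)$ then agrees on $K[P]^W$ with the element $\nabla A_s(f)\nabla^{-1}$ of $\SH$. Their difference is a series $\sum_\beta e^\beta c_\beta(Y)$ with Laurent polynomial coefficients, and it kills every $m_\lambda$. If $\beta$ were maximal with $c_\beta\ne0$, then the coefficient of $e^{\lambda+\beta}$ would give $c_\beta(Y_\lambda)=0$ for all dominant $\lambda$, which is impossible. So the difference is zero.

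Every positive rational number is obtained from $\infty$ by the moves $s\mapsto s/(1+s)$ and $s\mapsto s+1$. The theorem follows by induction on the number of moves.
\end{proof}

\begin{cor}\label{cor:deform}
Let $f_s\in K[P]^W$ $(s\in\Q_{>0})$ be equal to $1$ except at $s_1<\dots<s_k$. Write $Mf_s=\sum_{m\in P}M_{s,m}x^m$. Then
\[
\frac1{N(x)}\sum_{(m_s)}q^{\frac12\sum_{s,s'}\min(ab',a'b)(m_s,m_{s'})}
\prod_{s}M_{s,m_s}\,t^{-am_s}x^{bm_s}
\]
is a $W$-invariant Laurent polynomial, namely $A_{s_1}(f_{s_1})\cdots A_{s_k}(f_{s_k})\cdot1$. Here $s=a/b$, $s'=a'/b'$, and the sum is over finitely supported families in $P$.
\end{cor}
\begin{proof}
The product $A_{s_1}(f_{s_1})\cdots A_{s_k}(f_{s_k})\Psi$ telescopes to $N^{-1}\prod_{s>0}(Mf_s)\langle s\rangle$. Apply it to $e^0$, summing the geometric series as before, and use $\Psi e^0=1$.
\end{proof}

\section{KR characters and the quantum $Q$-system}\label{sec:KR}

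We now set $t_\alpha=t$ for all $\alpha$, so that $t^\mu=t^{\hgt\mu}$, and write $q_i=q_{\alpha_i}$. The operators $z^{\beta,\mu}=t^{-\mu}Z^{\beta,\mu}$ do not depend on $t$, and they satisfy \eqref{eq:torus}. Limits are taken coefficientwise with respect to them. For a dominant weight $\mu$ and $b\in\Z$, put
\[
\cQ_{\mu,b}=\lim_{t\to\infty}t^{-\mu}\,\eta^b(D_{m_\mu}),\qquad \cQ_{i,b}=\cQ_{\varpi_i,b},
\]
where $\varpi_i$ is the $i$-th fundamental weight.

A tensor product of KR modules is encoded by dominant weights $\lambda_1,\dots,\lambda_k$, where $(\lambda_b,\alpha_i^\vee)$ is the number of factors $W^{(i)}_b$. Put $\lambda_b=0$ for $b>k$. For a finitely supported sequence $n_b=\sum_in_{i,b}\alpha_i\in Q_+$ $(b\ge1)$, put
\[
c(n)=\sum_{b,b'}\min(b,b')\Bigl(\tfrac12(n_b,n_{b'})-(n_b,\lambda_{b'})\Bigr),
\]
and define
\begin{equation}\label{eq:chi}
\chi_{\lambda_\bullet}=\prod_{\alpha>0}(q_\alpha e^{-\alpha};q_\alpha)_\infty
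\sum_n\frac{q^{c(n)}}{\prod_{i,b}(q_i;q_i)_{n_{i,b}}}\;e^{\sum_bb(\lambda_b-n_b)}.
\end{equation}

\begin{thm}\label{thm:Q}
The limits $\cQ_{\mu,b}$ exist, and $\cQ_{\mu,b}\cQ_{\nu,b}=\cQ_{\mu+\nu,b}$. For all $b\in\Z$ they satisfy the quantum $Q$-system
\begin{gather*}
\cQ_{i,b}\,\cQ_{j,b+1}=q^{(\varpi_i,\varpi_j)}\,\cQ_{j,b+1}\,\cQ_{i,b},\\
q^{(\varpi_i,\varpi_i)}\,\cQ_{i,b+1}\,\cQ_{i,b-1}
=\cQ_{i,b}^2-\prod_{j\ne i}\cQ_{j,b}^{-(\alpha_i,\alpha_j^\vee)}.
\end{gather*}
Moreover, $\chi_{\lambda_\bullet}$ is a $W$-invariant Laurent polynomial, and
\[
\cQ_{\lambda_k,k}\cdots\cQ_{\lambda_1,1}\cdot1
=q^{\frac12\sum_{b,b'}\min(b,b')(\lambda_b,\lambda_{b'})}\,\chi_{\lambda_\bullet}.
\]
\end{thm}
\begin{proof}
The factor of $S$ of slope $a/b$ is $\prod_{\alpha>0}g_\alpha(t^{-a\hgt\alpha}z^{-b\alpha,-a\alpha})$. By \eqref{eq:g}, $g_{\alpha,n}$ is a Laurent polynomial in $t$ with leading term $t^n/(q_\alpha;q_\alpha)_n$. So this factor tends to $1$ if $a\ge2$. If $a=1$, it tends to
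\[
L_b=\prod_i\bigl(z^{-b\alpha_i,-\alpha_i};q_i\bigr)_\infty^{-1}.
\]
Put $G_b=\prod_{\alpha>0}(q_\alpha x^\alpha;q_\alpha)_\infty\cdot(\cdots L_{b+2}L_{b+1})$, so that $G_{b-1}=G_bL_b$. For $b\ge1$, Theorem \ref{thm:slope} gives $\eta^b(D_f)=A_{1/b}(f)$. Also $t^{-\mu}m_\mu\langle1/b\rangle$ tends to $z^{b\mu,\mu}$. Hence
\begin{equation}\label{eq:Qconj}
\cQ_{\mu,b}=\Ad(G_b)\,z^{b\mu,\mu}\qquad(b\ge1).
\end{equation}
These operators have finitely many shifts. On such operators $\eta$ is invertible and independent of $t$. So the limits exist for all $b\in\Z$, and it suffices to check the relations for $b\ge2$.

Multiplicativity in $\mu$ follows from \eqref{eq:Qconj}. Since $L_{b+1}$ commutes with $z^{(b+1)\mu,\mu}$, we also have $\cQ_{\mu,b+1}=\Ad(G_b)\,z^{(b+1)\mu,\mu}$. The first relation now follows from \eqref{eq:torus}.

For the second, put $u=z^{(b-1)\varpi_i,\varpi_i}$ and $w_j=z^{-b\alpha_j,-\alpha_j}$. Then $w_ju=q_i^{\delta_{ij}}uw_j$, and so $\Ad(L_b)u=u(1-w_i)$. Thus $\cQ_{i,b-1}=\Ad(G_b)\bigl(u(1-w_i)\bigr)$. By \eqref{eq:torus},
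\[
q^{(\varpi_i,\varpi_i)}\,z^{(b+1)\varpi_i,\varpi_i}\,u\,(1-w_i)
=z^{2b\varpi_i,2\varpi_i}-z^{b(2\varpi_i-\alpha_i),\,2\varpi_i-\alpha_i}.
\]
We apply $\Ad(G_b)$ and use $2\varpi_i-\alpha_i=-\sum_{j\ne i}(\alpha_i,\alpha_j^\vee)\varpi_j$. This gives the second relation.

By the above bound on the degree of $g_{\alpha,n}$, each coefficient of the sum in Theorem \ref{thm:main} converges as a power series in $t^{-1}$. Taking the constant term in $t^{-1}$ at $\lambda=0$ gives $G_0\cdot1=1$. With \eqref{eq:Qconj}, we obtain
\[
\cQ_{\lambda_k,k}\cdots\cQ_{\lambda_1,1}\cdot1
=G_k\,\bigl(z^{k\lambda_k,\lambda_k}L_k\bigr)\cdots\bigl(z^{\lambda_1,\lambda_1}L_1\bigr)\cdot1 .
\]
Now $L_b=\sum_{n_b\in Q_+}z^{-bn_b,-n_b}/\prod_i(q_i;q_i)_{n_{i,b}}$. For $\mu_b=\lambda_b-n_b$, we have
\[
\cdots z^{2\mu_2,\mu_2}z^{\mu_1,\mu_1}\cdot1
=q^{\frac12\sum_{b,b'}\min(b,b')(\mu_b,\mu_{b'})}\,e^{\sum_bb\mu_b}.
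\]
This proves the last formula. Its left-hand side is a limit of $W$-invariant Laurent polynomials whose weights are at most $\sum_bb\lambda_b$. So it is itself a $W$-invariant Laurent polynomial.
\end{proof}

\begin{rem}
Let us compare \eqref{eq:chi} with the usual fermionic formula. Put $p_{i,b}=\sum_{b'}\min(b,b')(\lambda_{b'}-n_{b'},\alpha_i^\vee)$. The generating series of the unrestricted fermionic sums of \cite{HKOTY,HKOTT} is
\[
\mathcal N_{\lambda_\bullet}=\sum_nq^{c(n)}x^{\sum_bbn_b}
\prod_{i,b}\frac{(q_i^{p_{i,b}+1};q_i)_{n_{i,b}}}{(q_i;q_i)_{n_{i,b}}}.
\]
Expand the numerators by the $q$-binomial theorem, with summation indices $l_{i,b}$, and use
\[
q^{c(n)}\prod_{i,b}q_i^{l_{i,b}p_{i,b}}
=q^{c(n-l)-\frac12\sum_{b,b'}\min(b,b')(l_b,l_{b'})}.
\]
The sums over $n-l$ and over $l$ then separate, and the second does not depend on $\lambda_\bullet$. Since $\chi_0=1$, we get
\[
\chi_{\lambda_\bullet}=e^{\sum_bb\lambda_b}\,\mathcal N_{\lambda_\bullet}/\mathcal N_0 .
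\]
In simply-laced type, this ratio is known to be the graded character of the fusion product of the given KR modules, with $q$ replaced by $q^{-1}$ \cite{AK,DK1}. Thus Corollary \ref{cor:deform} with $f_{1/b}=m_{\lambda_b}$ gives, up to a monomial in $q$ and $t$, a two-parameter deformation of that character at all nodes and levels.
\end{rem}

\end{document}
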